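\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\vs{\varsigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[Nonreduced Hessenberg matrices]{Counting nonreduced Hessenberg
matrices with nonreal spectrum in $SL(3,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gauss reduction theory, Hessenberg matrices, complex cubic units,
Markov--Davenport characteristic}

\begin{document}

\begin{abstract}
In the multidimensional Gauss reduction theory of O.~Karpenkov, a conjugacy
class of $SL(3,\Z)$ is represented by its Hessenberg matrices of least
complexity. We prove his conjecture that every Hessenberg type contains only
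finitely many nonreduced matrices with nonreal spectrum. Our bound for the
exceptions is explicit and is sharp up to a constant factor. We also count the
exceptions: their greatest number in a type of complexity at most $X$ is
$\frac{16}{3}X^{7/4}+O(X^{3/2})$. Finally, we list them for the two types of
complexity two, and confirm that each type has exactly twelve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction, basic notions, and earlier results}

This paper is concerned with deciding when an integer matrix is the simplest
representative of its conjugacy class. In $SL(2,\Z)$ this is done by Gauss
reduction theory and periodic continued fractions. O.~Karpenkov~\cite{Kar1}
extended the theory to $SL(n,\Z)$, with Hessenberg matrices as representatives
and with Klein--Voronoi continued fractions in place of the ordinary ones; see
also the book~\cite{Kar3}. His computations in~\cite{Kar2} indicated that a
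$3\times3$ Hessenberg matrix with two nonreal eigenvalues is reduced as soon as
its last column is large compared with the first two. We prove this and
determine how large the column has to be.

\subsection{Definition of reduced Hessenberg matrices}

All characteristic polynomials are assumed irreducible over $\Q$, and conjugacy
means conjugacy by $GL(3,\Z)$. A matrix of $SL(3,\Z)$ with two nonreal
eigenvalues is called an {\it NRS-matrix}.

\begin{definition}
A matrix
$$
M=\begin{pmatrix}a_{11}&a_{12}&a_{13}\\ a_{21}&a_{22}&a_{23}\\
0&a_{32}&a_{33}\end{pmatrix}\in SL(3,\Z)
$$
is a {\it perfect Hessenberg matrix} if $0\le a_{11}<a_{21}$ and
$0\le a_{12},a_{22}<a_{32}$. Its {\it type} is
$\Omega=\langle a_{11},a_{21}|a_{12},a_{22},a_{32}\rangle$, and its
{\it complexity} is $\vs(M)=\vs(\Omega)=a_{21}^2a_{32}$.
\end{definition}

By a type we always mean the type of some perfect matrix.

\begin{definition}
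A perfect matrix is {\it reduced} if no perfect matrix of smaller complexity
is conjugate to it, and {\it nonreduced} otherwise. The number of nonreduced
NRS-matrices of type $\Omega$ is denoted by $\#(\Omega)$.
\end{definition}

\subsection{Known results on nonreduced matrices}

Every conjugacy class contains a finite nonzero number of reduced
matrices~\cite{Kar1}. The matrices of one type form a two-dimensional affine
lattice. Its NRS-matrices fill, approximately, the interiors of two parabolas.

The closest earlier result is Theorem~2.6 of~\cite{Kar2}. It concerns a ray of
NRS-matrices in this lattice; such a ray is parallel to the axis of one of the
parabolas. The theorem states that all but finitely many matrices on the ray
are reduced, and are the only reduced matrices of their classes. Infinitely
many rays are needed to cover the interior of a parabola, so this gives no
bound for $\#(\Omega)$.

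Karpenkov conjectured that $\#(\Omega)$ is finite, and asked how it grows with
the complexity (see Sections~2.3 and~6 of~\cite{Kar2}). From experiments he
also conjectured the values
$$
\#\langle0,1|1,0,2\rangle=12,\qquad \#\langle0,1|1,1,2\rangle=12,\qquad
\#\langle1,2|1,1,3\rangle=27.
$$
We establish the following statement.

{\it The number $\#(\Omega)$ is finite for every type $\Omega$. Its maximum
over the types of complexity at most $X$ is asymptotic to
$\frac{16}{3}X^{7/4}$.}

We also prove the first two of the three equalities. Our bound reduces the
third one to a finite computation, which we have not carried out. Matrices
with three real eigenvalues are not treated here.

Two ingredients of the proof come from earlier work. In~\cite{Kar2} it is
shown that, far along a ray, the integer points of one period of the
Klein--Voronoi continued fraction lie in a plane. Lemma~\ref{flat} below is a
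quantitative statement of this kind that holds for all NRS-matrices. In its
proof we multiply an algebraic number by a unit so that one of its integer
coordinates has to vanish. This is a classical way of bounding norms from
below; see N.~C.~Ankeny, S.~Chowla, and H.~Hasse~\cite{ACH} for quadratic
fields, and F.~Lemmermeyer and A.~Peth\H o~\cite{LP} for the simplest cubic
fields.

\subsection{Plan of the paper}

The results are formulated in Section~1. Section~2 collects known facts, with
short proofs. In Section~3 we prove the finiteness theorem and show that it is
sharp. Section~4 contains the counting argument. In Section~5 we work out the
two types of complexity two.

\section{Formulation of the main results}

We write the characteristic polynomial of $M\in SL(3,\Z)$ as
$$
f(t)=t^3-at^2+bt-1.
$$
Passing to $M^{-1}$ interchanges $a$ and $b$. Note that $b-a=f(1)\ne0$. Put
$A=\min(a,b)$ and $B=\max(a,b)$, and define the {\it height} of an NRS-matrix by
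$$
H(M)=B\cdot\max(4B-A^2,\,3).
$$

\begin{theorem}\label{main}
Let $M$ be a perfect NRS-matrix with
$$
H(M)>100\,\vs(M)^3.
$$
Then $M$ is reduced, and no other reduced matrix is conjugate to it. In every
type, all but finitely many NRS-matrices satisfy this inequality.
\end{theorem}

The constant $100$ cannot be replaced by any number less than $4$, see
Subsection~\ref{sharp}.

For a type $\Omega=\langle a_{11},p\,|\,a_{12},a_{22},q\rangle$ consider the
lattice
$$
\Lambda=\{(m,n)\in\Z^2 : m+a_{11}n\equiv0 \pmod p\}.
$$
Let $\mu$ be the minimum of $|m|n^2$, and $\mu^*$ the minimum of $m^2|n|$, over
the points of $\Lambda$ with $mn\ne0$.

\begin{theorem}\label{count}
For every type $\Omega$ we have
$$
\#(\Omega)=\frac{8\,p^{7/2}}{3\,q^2}\Big(\mu^{-3/2}+(\mu^*)^{-3/2}\Big)
+O\big(p^3\sqrt q\,\big).
$$
\end{theorem}

Here and below, the constants implied by $O$ and $\ll$ are absolute. For many
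types the error term dominates, and the theorem is then an upper bound. For
instance, $\#(\Omega)\ll\vs(\Omega)^{1/2}$ if $p=1$.

\begin{corollary}\label{max}
$\displaystyle\max_{\vs(\Omega)\le X}\#(\Omega)=\frac{16}{3}X^{7/4}+O(X^{3/2})$.
\end{corollary}

\begin{proof}
The upper bound holds because $p^2q\le X$ and $\mu,\mu^*\ge1$. For the lower
bound take the type $\langle1,p|0,0,1\rangle$ with $p=\lfloor\sqrt X\rfloor$.
Here $(-1,1)\in\Lambda$, so $\mu=\mu^*=1$.
\end{proof}

\section{General facts on the Markov--Davenport characteristic}

\subsection{Perfect matrices and primitive vectors}

The {\it Markov--Davenport characteristic} of $M$ is the function
$$
\Delta(v)=|\det(v,Mv,M^2v)|.
$$
Since $f$ is irreducible, $\Delta$ is positive on nonzero integer vectors. It
does not change if $M$ is replaced by $M^{-1}$ or by $M+kI$.

\begin{proposition}[\cite{Kar1}]\label{basis}
Let $u\in\Z^3$ be primitive. There is a unique basis $e_1=u,e_2,e_3$ of $\Z^3$
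in which the operator $M$ has a perfect matrix. This matrix, denoted by
$(M|u)$, has complexity $\Delta(u)$.
\end{proposition}

\begin{proof}
The vectors $e_1,e_2$ must form a basis of the integer points of the plane
spanned by $u$ and $Mu$. This determines $e_2$ up to sign and up to adding a
multiple of $e_1$. The condition $0\le a_{11}<a_{21}$ fixes both choices. In the
same way the conditions on the second column fix $e_3$. Finally,
$\Delta(e_1)=|\det(e_1,a_{21}e_2,a_{21}a_{32}e_3)|=a_{21}^2a_{32}$.
\end{proof}

So a perfect matrix is reduced if and only if $\Delta(v)\ge\Delta(e_1)$ for all
nonzero $v\in\Z^3$. Moreover, $(M|Uu)=(M|u)$ for every $U\in GL(3,\Z)$ commuting
with $M$.

\subsection{Values of the characteristic in a plane}

Fix a primitive vector $u$, and let $(M|u)$ have type
$\langle a_{11},p\,|\,a_{12},a_{22},q\rangle$. Then $\Delta(u)=p^2q$, and $p$
divides $\det(u,Mu,w)$ for every $w\in\Z^3$.

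The algebra $\Q[M]$ is a cubic field. Every rational vector equals $\alpha(M)u$
for some $\alpha\in\Q[t]$, and
\begin{equation}\label{norm}
\Delta(\alpha(M)u)=|\det\alpha(M)|\,\Delta(u).
\end{equation}
Since $e_2=(Mu-a_{11}u)/p$, the integer vectors in the plane of $u$ and $Mu$ are
the vectors $(mu+nMu)/p$ with $(m,n)\in\Lambda$. By~\eqref{norm},
\begin{equation}\label{plane}
\Delta\Big(\frac{mu+nMu}{p}\Big)=\frac{|F(m,n)|}{p^3}\,\Delta(u),
\end{equation}
where
$$
F(m,n)=\det(mI+nM)=m^3+am^2n+bmn^2+n^3.
$$

\section{Finiteness of the set of nonreduced matrices}

\subsection{Notation for the eigenvalues}

Let $M$ be an NRS-matrix with $b>a$. Denote its real eigenvalue by $r$, and its
other eigenvalues by $c=x+iy$ and $\bar c$, where $y>0$. Put
$$
\rho=|c|,\qquad \delta=|c-r|,\qquad E=4b-a^2,\qquad
g=\frac{(\rho^2+\rho+1)^3}{(\rho^2+\rho)^2}.
$$
As $f(0)<0<f(1)$, we have $r=\rho^{-2}<1$. Let $D$ be the discriminant of $f$.
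Then
\begin{equation}\label{viete}
a=2x+r,\quad b=\rho^2+2xr,\quad E=4y^2+4xr-r^2,\quad |D|=4y^2\delta^4.
\end{equation}
In particular,
\begin{equation}\label{rough}
|a|<2\rho+1,\qquad |b-\rho^2|\le 2/\rho<2,\qquad |E-4y^2|\le 4/\rho+\rho^{-4}.
\end{equation}
Note also that $E$ is congruent to $0$ or $3$ modulo $4$.

\subsection{Lemma on moving a vector into the plane}

\begin{lemma}\label{flat}
Let $u$ and $p$ be as in Section~2. Suppose that a nonzero vector $v\in\Z^3$
satisfies
$$
p^3|D|>4g\,\Delta(u)^2\Delta(v).
$$
Then $M^jv=(mu+nMu)/p$ for some $j\in\Z$ and some $(m,n)\in\Lambda$ with
$|n|<\delta$.
\end{lemma}

\begin{proof}
Write $v=\alpha(M)u$ and $M^jv=\beta_j(M)u$, where $\deg\beta_j\le2$. Let
$\gamma_j$ be the coefficient of $t^2$ in $\beta_j$. Then
$$
\Delta(u)|\gamma_j|=|\det(u,Mu,M^jv)|\in p\Z.
$$
By Lagrange interpolation, $\gamma_j$ is the sum of
$\lambda^j\alpha(\lambda)/f'(\lambda)$ over the three eigenvalues $\lambda$. Since
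$|f'(r)|=\delta^2$ and $|f'(c)|=2y\delta$, we get $|\gamma_j|\le P_j+Q_j$, where
$$
P_j=\frac{|\alpha(r)|\rho^{-2j}}{\delta^2},\qquad
Q_j=\frac{|\alpha(c)|\rho^{j}}{y\delta}.
$$
By~\eqref{norm} and~\eqref{viete}, for every $j$ we have
$$
P_jQ_j^2=\frac{4\Delta(v)}{\Delta(u)|D|}.
$$

The ratio $z=Q_j/P_j$ is multiplied by $\rho^3$ when $j$ increases by one. So we
can choose $j$ with
$$
(\rho+1)/\rho^2\le z\le\rho^2+\rho.
$$
On the positive axis the function $(1+z)^3/z^2$ first decreases and then
increases. It equals $g$ at both ends of this segment. Hence
$$
(P_j+Q_j)^3=P_jQ_j^2\,\frac{(1+z)^3}{z^2}\le
\frac{4g\,\Delta(v)}{\Delta(u)|D|}<\frac{p^3}{\Delta(u)^3}.
$$
Thus $\Delta(u)|\gamma_j|<p$, which forces $\gamma_j=0$. Therefore
$\beta_j=(m+nt)/p$ with $(m,n)\in\Lambda$. Looking at the imaginary part of
$\beta_j(c)$, we find
$$
\frac{|n|y}{p}\le|\beta_j(c)|=Q_jy\delta<\frac{p\,y\delta}{\Delta(u)}.
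$$
Since $\Delta(u)\ge p^2$, this gives $|n|<\delta$.
\end{proof}

\subsection{Lemma on the lower bounds in terms of the height}

\begin{lemma}\label{est}
Let $M$ be an NRS-matrix with $b>a$, and let $H=H(M)$.

{\rm i)} If $b\ge15$, then $E\ge-1$. If $b\ge27$, then $E\ge0$.

{\rm ii)} If $b\ge15$ and $E\ge3$, then $y>0.68$, $E<7y^2$, and $|D|>4gH/13$.

{\rm iii)} Under the assumptions of {\rm ii)}, all integers $m\ne0$ and
$0<|n|<\delta$ satisfy
$$
|F(m,n)|\ge0.7\,|m|\,|m+nc|^2>\sqrt H/7.
$$
\end{lemma}

\begin{proof}
i) If $b\ge15$, then~\eqref{rough} gives $\rho^2>13$. So $\rho>3.6$ and
$|E-4y^2|<1.12$. If $b\ge27$, then $\rho>5$ and $|E-4y^2|<1$.

ii) We have $4y^2>E-1.12\ge0.62E$, which gives the first two inequalities.
Since $b\le\rho^2+2/\rho<1.05\rho^2$, we also get
\begin{equation}\label{HY}
H=bE<7\rho^2y^2.
\end{equation}
Next, $\delta\ge\rho-\rho^{-2}>0.978\rho$ and $g<\rho^2+\rho+4<1.59\rho^2$.
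Therefore
$$
\frac{|D|}{4g}=\frac{y^2\delta^4}{g}>0.57\rho^2y^2>\frac H{13}.
$$

iii) We have $|F(m,n)|=|m+nr|\,|m+nc|^2$ and
$|nr|<\delta r\le\rho^{-1}+\rho^{-4}<0.3$. This proves the first inequality.

Put $w=|m+nc|$, so that $w\ge y$. Both $|m|$ and $w$ exceed $0.68$, and their
sum is at least $|nc|\ge\rho$. Hence $|m|w\ge0.68(\rho-0.68)>0.55\rho$. Together
with~\eqref{HY} this gives $0.7|m|w^2>0.385\rho y>\sqrt H/7$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}

A perfect matrix of complexity one is the companion matrix of $f$, and for it
there is nothing to prove. So let $s=\vs(M)\ge2$; then $H(M)>800$. Put $u=e_1$.
By Proposition~\ref{basis} it is enough to prove the following claim.

{\it Every primitive vector $v$ with $\Delta(v)\le s$ has the form $Uu$, where
$U\in GL(3,\Z)$ commutes with $M$.}

In this claim we may replace $M$ by any NRS-matrix that has the same
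characteristic $\Delta$, the same centralizer, and at least the same height.
The number $p$ then refers to the new matrix, and still $p^2\le s$.

Replacing $M$ by $M^{-1}$ if necessary, we assume $b>a$. From $800<H\le4b^2$ we
get $b\ge15$. If $E<3$, then $3b=H>800$, and Lemma~\ref{est} shows that $E=0$.

Suppose that $E=0$. Then $f=t(t+k)^2-1$ for an integer $k$, and $H=3k^2$. The
matrix
\begin{equation}\label{prime}
M'=(M+kI)^{-1}
\end{equation}
lies in $SL(3,\Z)$ and has characteristic polynomial $t^3+kt-1$. This polynomial
has nonreal roots, so $4k^3+27>0$. As $3k^2>800$, we get $k>0$. The matrix $M'$
has the same characteristic and centralizer as $M$. Its value of $E$ is $4k$,
and $H(M')=4k^2>H(M)$. We replace $M$ by $M'$.

Now $b\ge15$ and $E\ge3$ in all cases. By Lemma~\ref{est} we have
$|D|>4gH/13>4gs^3$. So Lemma~\ref{flat} applies, and $M^jv=(mu+nMu)/p$ with
$|n|<\delta$. By~\eqref{plane},
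$$
|F(m,n)|\le p^3\le s^{3/2}<\sqrt H/10.
$$
By Lemma~\ref{est}, iii), this is possible only if $mn=0$. Thus $v$ is
proportional to $M^iu$ for some $i$. Both vectors are primitive, so
$v=\pm M^iu$. The claim is proved.

By~\eqref{rough}, a bound on the height bounds $|a|$ and $|b|$. A matrix is
determined by its type and the pair $(a,b)$, see Lemma~\ref{coset} below. This
proves the last assertion of the theorem. \qed

\subsection{On the sharpness of the theorem}\label{sharp}

For $p\ge2$ consider the perfect matrix
$$
\begin{pmatrix}1&0&1-p^2\\ p&0&p-p^3-1\\ 0&1&-1\end{pmatrix}.
$$
Its characteristic polynomial is $t^3+(p^3-p)t-1$, so it is an NRS-matrix. Its
complexity is $\vs=p^2$, while $\Delta(e_2)=p^2-1$. So it is nonreduced, and its
height is $4(p^3-p)^2\sim4\vs^3$.

\begin{remark}
The finiteness statement fails for matrices of $SL(4,\Z)$ without real
eigenvalues, although their unit groups also have rank one. (Perfect matrices
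are defined there in the same way, with complexity $a_{21}^3a_{32}^2a_{43}$,
and Proposition~\ref{basis} holds with the same proof.)

For $k\ge1$ let $\theta+\theta^{-1}=k+i$. Then $\theta$ is a unit, but not a unit
of $\Z[i]$. So it has degree four, with minimal polynomial $(t^2-kt+1)^2+t^2$.
Consider multiplication by $\theta$ on $\Z[\theta]$, a ring that contains $i$.
The primitive vectors $1$ and $1+i$ give perfect matrices of complexity $1$
and $4$. There are finitely many types of complexity $4$, so one of them
contains infinitely many nonreduced matrices without real eigenvalues.
\end{remark}

\section{The number of nonreduced matrices of a given type}

In this section we prove Theorem~\ref{count}. The main term comes from the
matrices for which one particular vector of the plane $\langle e_1,e_2\rangle$
has smaller characteristic than $e_1$.

\subsection{Lemma on the characteristic polynomials in a type}

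\begin{lemma}\label{coset}
Consider all matrices of $SL(3,\Z)$ whose first two columns are given by
$\Omega$, irreducible or not. Each of them is determined by its pair $(a,b)$.
The number $a$ runs through a residue class modulo $q$, and for each $a$ the
number $b$ runs through a residue class modulo $pq$. The same is true with $a$
and $b$ interchanged.
\end{lemma}

\begin{proof}
The third column is determined up to adding an integer combination of the
first two. Adding the first column changes $(a,b)$ by $(0,-pq)$. Adding the
second changes it by $(q,a_{11}q)$. For the last assertion note that
$\gcd(a_{11},p)=1$, since the first column is primitive.
\end{proof}

We shall prove that the number of nonreduced NRS-matrices of type $\Omega$ with
$b>a$ equals
\begin{equation}\label{half}
\frac{8\,p^{7/2}}{3\,q^2}\,\mu^{-3/2}+O(p^3\sqrt q\,).
\end{equation}
For $a>b$ the same argument applies to the operator $M^{-1}$ and the vector
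$u=Me_1$. This substitution preserves the plane, $p$, and $q$. It interchanges
$a$ with $b$ and $m$ with $n$, so it replaces $\mu$ by $\mu^*$.

Apart from $O(1)$ pairs $(a,b)$, the following two implications hold.

--- An NRS-matrix with $b>a$ has $E\ge0$. This follows from Lemma~\ref{est}
and~\eqref{rough}.

--- A pair with $E>0$ belongs to an NRS-matrix with $b>a$. Indeed, here $E\ge3$
and $f=t\big((t-a/2)^2+E/4\big)-1$, so the real roots of $f$ lie in $(0,4/3]$. If
all three roots are real, then $a$ and $b$ are bounded. If $b\le a$, then
$a^2<4b\le4a$, and they are bounded again. In the remaining case $f(\pm1)\ne0$,
so $f$ is irreducible.

A {\it line} will mean the set of matrices of type $\Omega$ with a given $a$. By
Theorem~\ref{main} and~\eqref{rough}, the matrices counted in~\eqref{half} have
$|a|\ll\vs^{3/2}$. Hence
\begin{equation}\label{lines}
\text{they lie on } O(\vs^{3/2}/q)=O(p^3\sqrt q\,)\text{ lines.}
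\end{equation}
Each line has at most one matrix with $E=0$. So from now on we consider only
matrices with $E>0$.

\subsection{Calculation of the main term}

For $(m,n)\in\Lambda$ with $mn\ne0$ put
$$
\tau=\frac mn,\qquad h=\frac{p^3}{|m|n^2}.
$$
Let $w_0=(m_0,n_0)$ be a point where the minimum $\mu$ is attained, and let
$\tau_0$, $h_0$ be its values of $\tau$, $h$. The lattice $\Lambda$ contains a
point $(m,1)$ with $1\le m\le p$, so $\mu\le p$. Hence $|n_0|\le\sqrt p$ and
$p^2\le h_0\le p^3$.

Denote by $\mathcal C$ the set of matrices of type $\Omega$ with $E>0$ and
$|F(w_0)|<p^3$. By~\eqref{plane}, all but $O(1)$ of them are nonreduced
NRS-matrices with $b>a$.

\begin{lemma}\label{cap}
The set $\mathcal C$ has $\frac83p^{7/2}q^{-2}\mu^{-3/2}+O(p^2)$ elements.
\end{lemma}

\begin{proof}
We have
$$
F(w_0)=m_0n_0^2\Big(\frac E4+\Big(\frac a2+\tau_0\Big)^2+\frac{n_0}{m_0}\Big).
$$
Put $h'=h_0-n_0/m_0$. Since $|n_0/m_0|\le\sqrt p\le h_0$, the set $\mathcal C$ is
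given by
$$
0<b-a^2/4<h'-(a/2+\tau_0)^2.
$$
Let $\ell(a)$ be the positive part of the right-hand side. It is nonzero on
$O(p^{3/2})$ lines. By Lemma~\ref{coset} each of these lines contains
$\ell(a)/(pq)+O(1)$ elements of $\mathcal C$. The function $\ell$ is unimodal, so
its sum over a residue class modulo $q$ is
$$
\frac1q\int\ell(a)\,da+O(h_0)=\frac{8}{3q}(h')^{3/2}+O(p^3)
=\frac{8}{3q}h_0^{3/2}+O(p^3).
$$
It remains to divide by $pq$ and substitute $h_0=p^3/\mu$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{count}}

We must show that $O(p^3\sqrt q)$ nonreduced NRS-matrices with $b>a$ and $E>0$
lie outside $\mathcal C$. Put $T=800(pq)^3$.

{\it Matrices with $H\le T$.} Since $4b\ge\max(E,a^2)$, they satisfy
$E\ll\min(\sqrt T,T/a^2)$. So one line contains
$$
O\big(1+\min(\sqrt T,T/a^2)/(pq)\big)
$$
of them. We sum over the lines, using~\eqref{lines} for the first summand. The
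total is
$$
\ll p^3\sqrt q+\frac{\sqrt T+T^{3/4}/q}{pq}\ll p^3\sqrt q.
$$

{\it Matrices with $H>T$.} Here $b\ge15$ and $E\ge3$, so Lemma~\ref{est} gives
$p^3|D|>4g\vs^3$. Take a nonzero integer vector $v$ with $\Delta(v)<\vs$, and
apply Lemma~\ref{flat} with $u=e_1$. We obtain a point $(m,n)\in\Lambda$ with
$|n|<\delta$ and $|F(m,n)|<p^3$, which we call the {\it witness} of the matrix.

We have $mn\ne0$. Otherwise $M^jv$ would be an integer multiple of $e_1$ or of
$Me_1$, and then $\Delta(v)\ge\vs$. The witness is also not proportional to
$w_0$. Indeed, $w_0$ is primitive in $\Lambda$, so proportionality would give
$|F(w_0)|\le|F(m,n)|$, and the matrix would belong to $\mathcal C$.

Put $\nu=|m|n^2$, so that $\nu\ge\mu$. The lattice $\Lambda$ has index $p$ in
$\Z^2$. Hence
$$
p\le|m_0n-mn_0|\le2\nu^{3/2},\qquad\text{that is,}\qquad \nu\ge W:=(p/2)^{2/3}.
$$

By Lemma~\ref{est}, iii), we have $0.7\big((\tau+x)^2+y^2\big)<h$. Combining
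this with part~ii) of the same lemma, we get
$$
h\gg1,\qquad |a+2\tau|\ll\sqrt h,\qquad E\ll h.
$$
So a given point is a witness on $O(\sqrt h)$ lines. A given line contains
$O(1+h/p)$ of our matrices, where $h$ is the largest value among their
witnesses. By~\eqref{lines}, the number of the matrices is
$$
\ll p^3\sqrt q+\frac1p\sum h^{3/2}=p^3\sqrt q+p^{7/2}\sum\nu^{-3/2},
$$
where the sums are over the points of $\Lambda$ with $\nu\ge W$.

Fix $n$. Then $m$ runs through a residue class modulo $p$, subject to
$|m|\ge m_1:=\max(1,W/n^2)$. As $m_1\le p$, the sum of $|m|^{-3/2}$ is
$O(m_1^{-3/2})$. Therefore
$$
\sum\nu^{-3/2}\ll\sum_{n\ge1}\max(W,n^2)^{-3/2}\ll W^{-1}\ll p^{-2/3}.
$$
Since $7/2-2/3<3$, this proves~\eqref{half} and Theorem~\ref{count}. \qed

\smallskip
The error term of the theorem is too large to be summed over all types, so the
following question remains open.

\begin{problem}
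Find the asymptotics of $\sum_{\vs(\Omega)\le X}\#(\Omega)$.
\end{problem}

\section{An example: the types of complexity two}

A perfect matrix of complexity two has $p=1$ and $q=2$. Since its determinant
is one, it has the form
$$
\begin{pmatrix}0&1&l\\ 1&\varepsilon&l'\\ 0&2&2l-1\end{pmatrix},
\qquad \varepsilon\in\{0,1\},\quad l,l'\in\Z.
$$
The numbers $a$ and $b$ are both odd if $\varepsilon=0$, and both even if
$\varepsilon=1$. By Lemma~\ref{coset}, every pair $a\equiv b\pmod2$ occurs for
exactly one such matrix.

\begin{theorem}\label{two}
A perfect NRS-matrix of complexity two is nonreduced if and only if $(a,b)$ or
$(b,a)$ appears in one of the following tables.
$$
\begin{array}{c|cccccc}
(a,b)&(-1,1)&(1,3)&(-3,3)&(3,5)&(5,7)&(7,13)\\ \hline
|D|&44&76&108&140&44&268\\
t_0&1&1&-1&1&1&3
\end{array}
$$
$$
\begin{array}{c|cccccc}
(a,b)&(0,2)&(-2,2)&(2,4)&(-4,4)&(4,6)&(6,10)\\ \hline
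|D|&59&83&107&59&139&211\\
t_0&1&-1&1&-1&1&3
\end{array}
$$
In particular, $\#\langle0,1|1,0,2\rangle=\#\langle0,1|1,1,2\rangle=12$.
\end{theorem}

\begin{proof}
The matrices $M$ and $(M^{-1}|e_1)$ are reduced or nonreduced together. So we
assume $b>a$.

{\it Step 1. The listed matrices are nonreduced.} In each case $|f(t_0)|=2$. Let
$C$ be the companion matrix of $f$. By~\eqref{norm}, the primitive vector
$u=(C-t_0I)e_1$ has characteristic $2$. So $(C|u)$ is the perfect matrix of
complexity two with the given $(a,b)$. It is conjugate to $C$, which has
complexity one.

{\it Step 2. An inequality for the discriminant.} Let $M$ be nonreduced. Then
$\Delta(v)=1$ for some integer vector $v$. By~\eqref{plane}, the characteristic
is even on the integer vectors of the plane $\langle e_1,e_2\rangle$. Hence no
vector $M^jv$ lies in this plane, and Lemma~\ref{flat} gives
\begin{equation}\label{sixteen}
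|D|\le16g.
\end{equation}

{\it Step 3. The case $b\le14$.} By~\eqref{rough} we have $b\ge0$,
$\rho^2<b+2\le16$, and $|a|\le8$. Also $g<\rho^2+\rho+5<b+11$. So
by~\eqref{sixteen},
$$
0<-D=4a^3+4b^3-a^2b^2-18ab+27<16(b+11).
$$
We substitute the pairs of this range with $a<b$ and $a\equiv b\pmod2$. The
solutions are the twelve pairs of the tables and the pair $(-1,3)$, for which
$|D|=176$. For this last pair $f(1/4)<0$, so $\rho<2$ and $g<343/36$. Then
$16g<153$, contrary to~\eqref{sixteen}.

{\it Step 4. The case $b\ge15$, $E\ne0$.} By Lemma~\ref{est}, either $E=-1$ or
$E\ge3$. If $E=-1$, then $a$ is odd and $b=(a^2-1)/4$ is even, which is
impossible. If $E\ge3$, then Lemma~\ref{est} and~\eqref{sixteen} give $bE<52$. So
$E=3$ and $b\le17$. But then $a^2=4b-3$ is $57$, $61$, or $65$, which is
impossible too.

{\it Step 5. The case $b\ge15$, $E=0$.} Now $f=t(t+k)^2-1$ with $k^2\ge15$ and
$4k^3+27>0$, so $k\ge4$. Take $M'$ as in~\eqref{prime}. Then $(M'|e_1)$ is a
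nonreduced NRS-matrix of complexity two with $(a,b)=(0,k)$. This is excluded by
Steps~3 and~4.
\end{proof}

\end{document}
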